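# Identifiable Coarsenings in Principal Stratification with Continuous Post-Treatment Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous post-treatment variable generates infinitely many principal strata, and any analysis must decide how to group them. This paper determines which groupings are identified in a nonparametric model. We assume that the treatment leaves the post-treatment variable unchanged for some units. We also assume that one observed variable, possibly the outcome itself, is an unknown increasing function of the missing potential value plus an error. The error is either Gaussian with an unknown variance function or, on a bounded range and under a nondegeneracy condition, of completely unknown law. The dissociative effect, both associative effects and each unit's membership probabilities are then point identified. No copula, principal ignorability, exclusion restriction or monotone treatment effect is assumed. Conversely, under mild regularity, no stratum that splits an associative stratum has both its probability and its effect identified. This rules out thresholded and dichotomized strata. For Gaussian errors and Hölder smoothness $\alpha$, the minimax rate for the three effects is $(\log n)^{-(\alpha+1)/2}$, and posteriors attain it under a standard prior mass condition.

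*Keywords: causal inference, deconvolution, dissociative stratum, nonparametric identification, principal causal effects.*

## 1 Introduction

Principal stratification (Frangakis and Rubin, 2002) classifies units by the pair of values that a post-treatment variable would take under control and under treatment. The effect among units whose two values agree is called dissociative, and effects among the other units are called associative. The pair is never observed, so the first question about these effects is whether the data determine them.

For a binary post-treatment variable the answer is well developed, from instrumental variables (Angrist et al., 1996) to sharp sensitivity bounds (Chen et al., 2026). For finitely many values, Koch and Imai (2026) characterize the support restrictions that identify the joint law. In the continuous case an entire copula is unknown, and the strata are usually coarsened before effects are reported. Common choices are to dichotomize the variable (Sjölander et al., 2009) or to threshold its change (Zigler et al., 2012).

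Two approaches to the continuous case have emerged. The first identifies effects under a known copula, together with principal ignorability (Lu et al., 2023; Zhang and Yang, 2024) or auxiliary variables (Jiang and Ding, 2021). The second models the outcome given both potential values, so that the outcome carries information about the missing one (Jin and Rubin, 2008; Bartolucci and Grilli, 2011; Schwartz et al., 2011). In this second line, Zorzetto et al. (2024) propose a shared-atoms mixture that produces three strata without thresholds: dissociative, positive associative and negative associative. They describe the corresponding effects as weakly identified. Wu and Antonelli (2024) show that even a linear Gaussian model of this kind can leave principal effects only partially identified. It has thus been unclear whether any coarsening is identified once the model is nonparametric.

### 1.1 Contributions

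We answer this question in a model where the joint law and the regression functions are both nonparametric.

First, a dissociative stratum of positive mass identifies itself and both associative strata (Theorem 1). After the error is removed, dissociative units form an atom in a conditional distribution, and the two associative strata lie on either side of it. The variable that carries this information may be a secondary outcome, in which case the primary outcome needs no model.

Second, the associative strata cannot be refined (Theorem 2). Among all Borel coarsenings, the identified ones are exactly those that keep each associative stratum whole. This gives a formal reason to prefer the three-way classification to thresholds.

Third, we find the minimax rate for the three effects, with covariates and unknown error variances, and show that posteriors contract at that rate (Theorem 3). Identification also degrades continuously when ties are inexact (Proposition 3.1).

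Several ingredients come from elsewhere. Recovering an atom and a Gaussian variance at high frequencies is the empirical null problem of Efron (2004), treated by Fourier methods in Jin and Cai (2007). Its logarithmic rates appear in Cai and Jin (2010) and Gugushvili et al. (2011), and our rate proof adapts these ideas. Tosh et al. (2025) use a two-groups model to study responders. Our treatment of an unknown error law uses the coprimeness idea of blind channel identification (Xu et al., 1995) and is related to identification by moving supports (D'Haultfœuille and Février, 2015). Mealli and Pacini (2013) use secondary outcomes to tighten bounds for binary strata.

## 2 Causal Inference Setup

We observe $n$ independent copies of $(X,T,P,W,Y)$. Here $X$ denotes covariates, $T\in\{0,1\}$ is the treatment, and the post-treatment variable $P$ takes values in an interval $I\subseteq\mathbb R$. The outcome $Y$ is integrable. The real variable $W$ is a *marker*: the outcome itself, a secondary outcome, or a baseline measurement not included in $X$. Potential values are written $P(t),W(t),Y(t)$. We put $U=(P(0),P(1))$ and denote its values by $(u,v)$.

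**Assumption 1 (Stable Unit Treatment Value).** There is no interference, and $(P,W,Y)=(P(T),W(T),Y(T))$.

**Assumption 2 (Strong Ignorability).** Given $X$, the treatment is independent of all potential values jointly, and $0<\Pr(T=1\mid X)<1$.

The data therefore determine the law of $(P(t),W(t),Y(t))$ given $X$, separately for each $t$. Except in Section 3.3, we condition on $X=x$ and suppress it. Every unknown may depend on $x$ arbitrarily, and population quantities follow by averaging.

### 2.1 Causal Estimands

**Definition 1 (Causal Estimands).** For a Borel set $A\subseteq I^2$ of positive probability, let
$$\pi_A=\Pr(U\in A),\qquad \tau_A=\mathbb E\{Y(1)-Y(0)\mid U\in A\}.$$
The dissociative, positive associative and negative associative strata are
$$D_0=\{u=v\},\qquad D_+=\{u<v\},\qquad D_-=\{u>v\}.$$
Their probabilities and effects are written $\pi_s$ and $\tau_s$, for $s\in\{0,+,-\}$.

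**Definition 2 (Identification).** A quantity is identified at a parameter point if it has the same value at every point of the model with the same observed law. A stratum $A$ is identified if both $\pi_A$ and $\tau_A$ are.

## 3 Model

### 3.1 A Nonparametric Model with a Dissociative Stratum

**Assumption 3 (Dissociative Stratum).** The law $\mu$ of $U$ is the sum of a measure with density $f(u,v)\ge0$ on $I^2$ and a measure on $D_0=\{(p,p):p\in I\}$ with density $\nu(p)$, where $\nu>0$ almost everywhere.

Thus at every level of $P$ some units are unaffected. This happens, for example, when a regulation prompts no local action in some counties.

**Assumption 4 (Monotone Marker).** For $t=0,1$,
$$W(t)=m_t(U)+\varepsilon_t,$$
where $m_t$ is an unknown measurable function, strictly increasing in the missing value $P(1-t)$. Either $W=Y$, or $\varepsilon_t$ is independent of $Y(t)$ given $U$.

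A relation known to be decreasing is handled by changing the sign of the marker in that arm. When $W=Y$, the assumption requires principal ignorability to fail. We consider two error models.

- **(G)** Given $U$, the error $\varepsilon_t$ is $\mathcal N(0,\sigma_t^2\{P(t)\})$, where $\sigma_t\ge0$ is an unknown function.
- **(N)** The error $\varepsilon_t$ is independent of $U$ and has an arbitrary law with mean zero. Here $I=[0,1]$, the functions $f,\nu,m_t$ are continuous, $\nu>0$ on $[0,1]$, and $m_t$ has a continuous positive derivative in $P(1-t)$.

Define $c_t(p)=m_t(p,p)$ and $R_t=m_t(U)-c_t\{P(t)\}$. Assumption 4 gives
$$U\in D_s\iff \operatorname{sgn}R_0=s\iff \operatorname{sgn}R_1=-s. \tag{1}$$
Let $\rho_{t,p}$ be the law of $R_t$ given $P(t)=p$, and let $\hat\rho_{t,p}$ be its characteristic function. By Assumptions 3 and 4, for almost every $p$ this law has exactly one atom. The atom is at zero, and we call its mass $a_t(p)$.

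Under (N) the functions $\hat\rho_{t,p}$ are entire. We then impose the following condition on the true parameter only.

- **(Z)** For each $t$, the functions $\hat\rho_{t,p}$, $p\in[0,1]$, have no common complex zero.

This condition is mild. Fix $f$, $m_0$, $m_1$, two levels $p\ne q$, and the value $\nu(q)$. Then (Z) can fail for at most countably many values of $\nu(p)$. It also holds whenever $a_t(0)$ and $a_t(1)$ exceed $1/2$ for both $t$.

### 3.2 Discovery of Principal Strata

**Theorem 1.** *Let Assumptions 1–4 hold, either with (G) or with (N) and (Z).*

*(a) The density $\nu$ is identified, and so is the joint law of $(P(t),W(t),Y(t),R_t)$ for each $t$. Hence the three strata are identified, through*
$$\pi_s=\Pr(\operatorname{sgn}R_0=s),\qquad
\pi_s\tau_s=\mathbb E[Y(1)\,1\{\operatorname{sgn}R_1=-s\}]-\mathbb E[Y(0)\,1\{\operatorname{sgn}R_0=s\}]. \tag{2}$$
*The curve $p\mapsto\mathbb E\{Y(1)-Y(0)\mid U=(p,p)\}$ and the membership probabilities $\Pr(U\in D_s\mid T,P,W,Y)$ are also identified.*

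*(b) Assume (G) and $f>0$ almost everywhere. Let $\mu'$ satisfy Assumption 3 with $f'>0$ almost everywhere. Then $\mu'$ is compatible with the observed law if and only if $\nu'=\nu$ and, on each of $D_+$ and $D_-$, the restrictions of $\mu'$ and $\mu$ have the same two marginals.*

All proofs are in the Supplementary Material. Part (b) says that within each associative stratum the data reveal the two marginals and nothing else about $\mu$. What remains is a set of directional couplings in the sense of Nutz and Wang (2022).

The next result characterizes the identified strata. Write $y_t(u,v)=\mathbb E\{Y(t)\mid U=(u,v)\}$.

**Theorem 2.** *In the setting of Theorem 1, suppose that on the interior of $I^2$ the density $f$ is continuous and positive, and each $y_t$ is continuously differentiable with nowhere vanishing derivative in $P(t)$.*

*(a) A Borel stratum $A$ is identified if and only if, up to null sets, $A\cap D_+\in\{\emptyset,D_+\}$ and $A\cap D_-\in\{\emptyset,D_-\}$.*

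*(b) If, contrary to Assumption 3, $\nu$ vanishes on an interval, then $\pi_+$ and $\pi_-$ are not identified. This holds even when $\nu$ and the error laws are known.*

Thus a nontrivial thresholded stratum $\{|v-u|\le C\}$ with $C>0$ is not identified, and neither is a nontrivial dichotomized stratum $\{u\le C<v\}$. Part (b) shows that the dissociative units are what make it possible to separate the two associative strata.

### 3.3 Estimation and Posterior Inference

We now take $W=Y$, $I=\mathbb R$ and model (G). The covariates have a density on $[0,1]^d$, and $\pi_s,\tau_s$ refer to the whole population. Let $\varphi_t(\xi\mid z)$ be the characteristic function of $Y(t)$ given $(P(t),X)=z$.

For $\alpha>0$, let $C^\alpha$ be the Hölder class of bounded functions with $\lceil\alpha\rceil-1$ bounded derivatives, the last being Hölder continuous of order $\alpha-\lceil\alpha\rceil+1$. The class $\mathcal F(\alpha,M)$ consists of the parameter points satisfying the following conditions for $t=0,1$.

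- **(C1)** The function $\lambda_t(x)=\Pr(T=t\mid X=x)$ is $M$-Lipschitz and at least $1/M$. Also $\mathbb E P(t)^2\le M$ and $\pi_\pm\ge1/M$.
- **(C2)** At every $z$ we have $|c_t|\le M$ and $1/M\le\sigma_t\le M$. Moreover $\rho_{t,z}=a\delta_0+g(r)\,dr$, with $a\ge1/M$, $\|g\|_{C^\alpha(\mathbb R)}\le M$ and $\int r^2g\le M$.
- **(C3)** $|\varphi_t(\xi\mid z)-\varphi_t(\xi\mid z')|\le M(1+|\xi|)\,|z-z'|$.

**Theorem 3.** *Let $\psi$ be any of the six estimands $\pi_s,\tau_s$, and put $r_n=(\log n)^{-(\alpha+1)/2}$.*

*(a) For every sufficiently large fixed $M$,*
$$\inf_{\hat\psi}\ \sup_{\mathcal F(\alpha,M)}\mathbb E|\hat\psi-\psi|\asymp r_n .$$

*(b) Let $\Pi$ be a prior on $\mathcal F(\alpha,M)$, and let the truth $\theta_0$ lie in this class. Write $L_\theta$ for the log likelihood ratio of $\theta_0$ to $\theta$ for one observation. Suppose that, for some $b_0\in(0,1)$ and all large $n$,*
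$$\Pi\{\theta:\ \mathbb E_{\theta_0}L_\theta\le n^{-b_0},\ \mathbb E_{\theta_0}L_\theta^2\le n^{-b_0}\}\ge\exp(-n^{1-b_0}).$$
*Then, for some constant $C$, the posterior probability of $\{|\psi(\theta)-\psi(\theta_0)|>Cr_n\}$ tends to zero in probability.*

The rate does not depend on $d$. The lower bound already holds when $m_t$ and $\sigma_t$ are known, so estimating these functions does not slow the rate.

Exact ties are an idealization, and the conclusions are stable under departures from it.

**Proposition 3.1.** *Replace $D_0$ by a latent class of units with $|R_0|,|R_1|\le\eta\le1$, so that $\delta_0$ in (C2) becomes an unknown probability law on $[-\eta,\eta]$. Classify the other units by the sign of $P(1)-P(0)$. Under (C1) and (C2), two parameter points with the same observed law have values of $\psi$ within $C\eta^{(\alpha+1)/(\alpha+2)}$ of each other.*

## 4 Consequences for Existing Models

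Zorzetto et al. (2024) define strata by unit-level expectations of $P(1)-P(0)$, whereas we have used realized values. Theorem 1 extends to their definition.

**Proposition 4.1.** *Let $U=(U_0,U_1)$ now denote the unit-level expectations of $P(0)$ and $P(1)$, and let it satisfy Assumption 3 on a bounded interval. Let $m_t$ be bounded and strictly increasing in $U_{1-t}$. Suppose that $(P(t),Y(t))-(U_t,m_t(U))$ is a centered normal vector, independent of $U$, with unknown covariance. Under Assumptions 1 and 2, the three strata are identified.*

The outcome equation that those authors fit is
$$\mathbb E\{Y(0)\mid U\}=\theta_{00}+\theta_{01}u,\qquad Y(1)=\theta_{10}+\theta_{11}v+\theta_{12}u+\theta_{13}uv+\varepsilon_1, \tag{3}$$
with $\varepsilon_1$ as in (G) and $U$ again the realized pair. Only the treated arm is informative about the missing value. Nevertheless, a dissociative stratum in our sense identifies the whole joint law.

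**Proposition 4.2.** *Consider the model given by Assumptions 1–3 and (3), with $I=\mathbb R$ and $\mathbb E|P(t)|<\infty$. Let the true $f$ be continuous and positive. Suppose that either $\theta_{13}\ne0$, or $\theta_{12}\neq0$ and $\mathbb EP(1)\ne\mathbb EP(0)$. Then $\mu$, the coefficients and all principal causal effects are identified.*

Zorzetto et al. suggest more flexible outcome models as a next step. Our results describe the effect of that step when ties are present. Under (3), every stratum is identified. Under Assumption 4, the three-way classification remains identified, while the data cannot distinguish among the couplings in Theorem 1(b).

## 5 Discussion

In the model studied here, the division into dissociative and associative strata is forced by identification. The two associative strata can be recovered without a copula or principal ignorability, and neither can be subdivided.

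The assumptions are substantive. The direction of the marker relation must be known, and the error law must not depend on the missing value. The presence of a dissociative stratum is a maintained assumption. The model can, however, be refuted: each arm separately recovers $\nu$, $\pi_+$ and $\pi_-$, and the two answers must agree.

Theorem 3 shows that estimation is slow under Gaussian errors. Any faster uniform guarantee must come from structure beyond $\mathcal F(\alpha,M)$. We have not determined the estimation rate under (N), or for a marker distinct from the outcome.

---

# Supplementary Material

Primes denote a second parameter point, except where a derivative is clearly meant. Fourier transforms use the kernel $e^{i\xi r}$.

## A Proof of Theorem 1

Fix an arm and drop the index $t$. Take two parameter points with the same observed law. We first show that they have the same $c$, the same laws $\rho_p$ and the same error law.

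*Model (G).* For almost every $p$,
$$\rho_p*\mathcal N(c,\sigma^2)=\rho'_p*\mathcal N(c',\sigma'^2),$$
with all parameters evaluated at $p$. If $\sigma>\sigma'$, dividing characteristic functions gives $\rho_p'=\rho_p*\mathcal N(c-c',\sigma^2-\sigma'^2)$. The right side has no atom, which is a contradiction. By symmetry $\sigma=\sigma'$, so $\rho'_p$ is the translate of $\rho_p$ by $c-c'$. Each has its only atom at zero. Hence $c=c'$ and $\rho_p=\rho_p'$.

*Model (N).* Let $K$ be the error law. By continuity in $p$,
$$e^{i\xi c(p)}\hat\rho_p(\xi)\hat K(\xi)=e^{i\xi c'(p)}\hat\rho'_p(\xi)\hat K'(\xi)$$
for every $p\in[0,1]$. Near $\xi=0$ no factor vanishes. Eliminating the error laws between two levels $p$ and $q$ gives
$$e^{i\xi\{c(p)+c'(q)\}}\hat\rho_p\,\hat\rho'_q=e^{i\xi\{c'(p)+c(q)\}}\hat\rho'_p\,\hat\rho_q .$$
Both sides are entire, so the identity holds on $\mathbb C$. Each side is the transform of a measure with exactly one atom. Comparing the locations of these atoms gives $c(p)+c'(q)=c'(p)+c(q)$.

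It follows that the meromorphic function $\Lambda=\hat\rho'_p/\hat\rho_p$ does not depend on $p$. By (Z), it is entire.

At $p=0$ the missing value is at least $p$, so $\rho_0$ and $\rho_0'$ are supported on $[0,\infty)$. Each is an atom at zero plus an integrable density. The transform of an integrable function on $[0,\infty)$ tends to zero as $|\xi|\to\infty$ in the closed upper half-plane. Therefore $\Lambda\to a'(0)/a(0)$ there. At $p=1$ both laws are supported on $(-\infty,0]$, so $\Lambda\to a'(1)/a(1)$ in the closed lower half-plane.

Thus $\Lambda$ is bounded, and Liouville's theorem gives $\Lambda\equiv\Lambda(0)=1$. Hence $\rho_p=\rho_p'$. The errors are centered, so comparing conditional means gives $c=c'$. Since the zeros of $\hat\rho_p$ are isolated, $K=K'$.

*The remarks on (Z).* The function $\hat\rho_p$ is proportional to $\nu(p)+F_p$, where $F_p$ depends only on $f$ and $m$. A common zero with $\hat\rho_q$ forces $-\nu(p)$ to equal the value of $F_p$ at one of the countably many zeros of $\hat\rho_q$. For the second remark, $|\hat\rho_0|\ge2a(0)-1$ in the closed upper half-plane, and $|\hat\rho_1|\ge2a(1)-1$ in the closed lower one.

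*Part (a).* If $W=Y$, the quantities just recovered determine the joint law of $(P,Y,R)$. Otherwise, $\varepsilon$ is independent of $(R,Y)$ given $P$. For bounded $h$ we then have
$$\mathbb E\{h(Y)e^{i\xi W}\mid P=p\}=e^{i\xi c(p)}\,\mathbb E(e^{i\xi\varepsilon}\mid P=p)\,\mathbb E\{h(Y)e^{i\xi R}\mid P=p\}.$$
Under (G) this determines the last factor for all $\xi$. Under (N) it does so near zero, and then everywhere by analyticity. So the law of $(P,Y,R)$ is identified, and with it the law of $(P,W,Y,R)$.

The density $\nu$ is that of $P(t)$ on the event $R_t=0$. The remaining claims follow from (1).

*A rearrangement.* Let $\mu'$ have the same marginals as $\mu$. Suppose that, for each $t$, a map $S_t$ carries $\mu'$ to $\mu$, fixes the coordinate $P(t)$, and is strictly increasing in the other coordinate.

Draw $U$ from $\mu'$. Independently for $t=0,1$, draw $(W(t),Y(t))$ from its original conditional law at the point $S_t(U)$. This defines a parameter point with
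$$m'_t=m_t\circ S_t,\qquad y_t'=y_t\circ S_t. \tag{4}$$
It satisfies Assumption 4 with the same error laws, and it has the same observed law.

*Part (b).* Necessity follows from (a) and (1). For sufficiency, fix $u$ outside a null set. The conditional laws of $v$ under $\mu'$ and $\mu$ give the same masses to $\{v<u\}$, $\{u\}$ and $\{v>u\}$. They have positive densities on each side of $u$. Matching quantiles on each side and fixing $u$ gives a strictly increasing map from the first law to the second. This defines $S_0$, and $S_1$ is defined symmetrically. The rearrangement completes the proof. ∎

## B Proof of Theorem 2

Sufficiency in (a) follows from Theorem 1(a). For necessity, let $A$ be identified and put $w=1_A$.

Take a bounded open rectangle $B$ whose closure lies in the interior of $D_+$ or of $D_-$, and take $H\in C_c^\infty(B)$. Subscripts $u,v$ on $H$ denote partial derivatives. For small $|\theta|$, replace $f$ by $f+\theta H_{uv}$ and keep $\nu$. The resulting law $\mu^\theta$ has a continuous positive density on $B$ and the same marginals as $\mu$.

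On $B$, define $S_0(u,v)=(u,s_0)$ and $S_1(u,v)=(s_1,v)$ by
$$\int_v^{s_0}f(u,z)\,dz=\theta H_u(u,v),\qquad \int_u^{s_1}f(z,v)\,dz=\theta H_v(u,v).$$
Let both maps be the identity elsewhere. They are the conditional quantile maps from $\mu^\theta$ to $\mu$. They are continuous, with a continuous positive derivative in the coordinate they move. So (4) gives an observationally equivalent point of the model, under either (G) or (N).

Uniformly on $B$, we have $s_0=v+\theta H_u/f+o(\theta)$ and $s_1=u+\theta H_v/f+o(\theta)$. Differentiating at $\theta=0$ gives
$$\frac{d\pi_A}{d\theta}=\int wH_{uv},\qquad
\frac{d(\pi_A\tau_A)}{d\theta}=\int w\,\{\partial_u(y_1H_v)-\partial_v(y_0H_u)\}. \tag{5}$$
Both expressions must vanish for every $H$.

The first condition implies $w=w_1(u)+w_2(v)$ almost everywhere on $B$. A sum of two independent nondegenerate variables takes at least three values. Since $w$ takes only two, one summand is constant. Suppose that $w$ depends on $u$ only; the other case is symmetric.

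The term in $y_0$ in (5) then integrates to zero. Choose $H=h_1(u)h_2(v)$, with $h_2\ge0$ not identically zero. The second condition becomes
$$\int w(u)\,(h_1e)'(u)\,du=0,\qquad e(u)=\int y_1h_2'\,dv=-\int(\partial_vy_1)\,h_2\,dv .$$
The function $e$ is continuously differentiable and has no zero. Given any test function $k$, approximate $k/e$ in $C^1$ by test functions $h_1$. This gives $\int wk'=0$, so $w$ is almost everywhere constant on $B$. The interiors of $D_+$ and $D_-$ are connected, which proves (a).

For (b), use the same construction on $B=J\times J$, where $J$ is a small interior interval on which $\nu=0$. The indicator of $D_+$ is not a function of one coordinate on $B$. By the argument above, some $H$ makes $d\pi_+/d\theta$ nonzero. Since $\pi_0$ is unchanged, $\pi_-$ varies as well. ∎

## C A Stability Lemma and Proof of Proposition 3.1

Constants in this section depend only on $\alpha$ and $M$. For a triple $(c,\sigma,\rho)$ satisfying (C2), put
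$$F_s=\rho\{\operatorname{sgn}r=s\},\qquad G_s=\int_{\operatorname{sgn}r=s}(c+r)\,d\rho(r).$$
These quantities are uniformly bounded.

**Lemma C.1.** *Let two triples satisfy (C2), and let $\omega\ge1$. Suppose that the characteristic functions of $\rho*\mathcal N(c,\sigma^2)$ and $\rho'*\mathcal N(c',\sigma'^2)$ differ by at most $\omega^{-2\alpha-3}e^{-M^2\omega^2/2}$ on $[-\omega,\omega]$. Then $|F_s-F_s'|+|G_s-G_s'|\le C\omega^{-\alpha-1}$ for each $s$.*

*Proof.* We may assume that $\omega$ is large and that $\gamma=\sigma^2-\sigma'^2\ge0$. Put $\delta=c-c'$ and $\tilde\rho=\rho*\mathcal N(\delta,\gamma)$. The characteristic functions of $\tilde\rho$ and $\rho'$ differ by at most $\epsilon=\omega^{-2\alpha-3}$ on $[-\omega,\omega]$.

If $\zeta$ is bounded and rapidly decreasing, with all moments zero, Taylor's formula gives
$$\Big|\int\zeta(\omega r)g(r)\,dr\Big|\le C_\zeta\|g\|_{C^\alpha}\,\omega^{-\alpha-1}. \tag{6}$$

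*Step 1: the atom.* For $k\in C_c^\infty(1/2,1)$, the function $\zeta(r)=\int k(\xi)e^{i\xi r}d\xi$ is of this kind. Integrate $\zeta(\omega r)$ against $\tilde\rho-\rho'$. Convolution with a probability law does not increase the Hölder norm, so (6) yields
$$E_k:=\int k(\xi)\{a\,e^{ix\xi-y\xi^2/2}-a'\}\,d\xi=O_k(\omega^{-\alpha-1}),\qquad x=\omega\delta,\quad y=\omega^2\gamma .$$
Put $q=|x|+y$. We claim that a fixed finite set of functions $k$ satisfies
$$\max_k|E_k|\ge C^{-1}\min(1,\,|a-a'|+q)$$
for all $a,a'\in[1/M,1]$, $x\in\mathbb R$ and $y\ge0$.

Choose $k_0,k_1,k_2$ with $\int k_j(\xi)\xi^l\,d\xi=1\{j=l\}$ for $0\le j,l\le2$. As $q\to0$,
$$(E_{k_0},E_{k_1},E_{k_2})=(a-a',\ iax,\ -ay/2)+O(q^2),$$
which proves the claim for small $q$. As $q\to\infty$, the integral $\int k_0e^{ix\xi-y\xi^2/2}d\xi$ tends to zero, so $|E_{k_0}|\ge1/(2M)$ for large $q$. In the remaining compact range, the expression in braces is not identically zero on $(1/2,1)$. So at each parameter value some $E_k$ is nonzero, and by compactness finitely many $k$ suffice. This proves the claim, and hence
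$$|a-a'|+\omega|\delta|+\omega^2\gamma\le C\omega^{-\alpha-1}. \tag{7}$$

*Step 2: the two sides.* Let $\chi$ be smooth and even, equal to one on $[-1/2,1/2]$ and supported in $[-1,1]$. Define
$$J_1(r)=\frac1\pi\int\chi(\xi/\omega)\frac{\sin\xi r}{\xi}\,d\xi,\qquad J_2(r)=\frac1\pi\int\chi(\xi/\omega)\frac{1-\cos\xi r}{\xi^2}\,d\xi .$$
Without the cutoff these integrals equal $\operatorname{sgn}r$ and $|r|$. Therefore
$$\operatorname{sgn}r-J_1(r)=\zeta_1(\omega r),\qquad |r|-J_2(r)=\omega^{-1}\{\zeta_2(0)-\zeta_2(\omega r)\},$$
where $\zeta_1(0)=0$ and $\zeta_j$ has Fourier transform proportional to $\{1-\chi(\xi)\}/\xi^j$. Each $\zeta_j$ is bounded and rapidly decreasing, with all moments zero. By (6) and (7), replacing $\operatorname{sgn}r$ and $|r|$ by $J_1$ and $J_2$ changes their integrals against $\rho-\rho'$ by $O(\omega^{-\alpha-1})$.

The first and second derivatives of $J_1$ and $J_2$ are $O(\omega)$ and $O(\omega^2)$, uniformly in $r$. So by (7),
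$$\Big|\int J_j\,d(\tilde\rho-\rho)\Big|\le C(\omega|\delta|+\omega^2\gamma)\le C\omega^{-\alpha-1}.$$

The laws $\tilde\rho$ and $\rho'$ have bounded second moments. The difference of their characteristic functions therefore has imaginary part $O(|\xi|)$ and real part $O(\xi^2)$. Hence
$$\Big|\int J_j\,d(\tilde\rho-\rho')\Big|\le\int_{-\omega}^{\omega}\frac{\min(\epsilon,C|\xi|^j)}{|\xi|^j}\,d\xi\le C\sqrt{\epsilon\omega}=C\omega^{-\alpha-1}.$$
Expanding the same difference at $\xi=\sqrt\epsilon$ shows that the means of $\tilde\rho$ and $\rho'$ differ by $O(\sqrt\epsilon)$. The means of $\tilde\rho$ and $\rho$ differ by $\delta$.

So the integrals of $1\{r=0\}$, $\operatorname{sgn}r$, $r$ and $|r|$ against $\rho-\rho'$ are all $O(\omega^{-\alpha-1})$. The lemma follows from (7) and the identities $F_0=a$, $G_0=ca$,
$$F_\pm=\tfrac12\Big(1-a\pm\int\operatorname{sgn}r\,d\rho\Big),\qquad G_\pm=cF_\pm+\tfrac12\int(r\pm|r|)\,d\rho .\qquad∎$$

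By (2) and Assumption 2,
$$\pi_s=\mathbb E\Big[\frac{1\{T=0\}}{\lambda_0(X)}F_{0,s}\Big],\qquad
\pi_s\tau_s=\mathbb E\Big[\frac{1\{T=1\}}{\lambda_1(X)}G_{1,-s}-\frac{1\{T=0\}}{\lambda_0(X)}G_{0,s}\Big], \tag{8}$$
where $F_{t,s}$ and $G_{t,s}$ are computed from the triple of arm $t$ at $(P,X)$. All three $\pi_s$ are at least $1/M$.

*Proof of Proposition 3.1.* Now $\rho=a\kappa+g\,dr$, with $\kappa$ supported on $[-\eta,\eta]$. Formula (8) holds with $F_0,G_0$ computed from $a\kappa$, and $F_\pm,G_\pm$ computed from $g$.

Repeat the proof of the lemma. The characteristic functions agree exactly, so any $\omega\ge1$ is allowed. The test functions $\zeta(\omega r)$, $J_1$, $J_2$ and $r$ are $O(\omega)$-Lipschitz, also after convolution with a normal law. Replacing $\kappa$ by $\delta_0$ therefore changes each of their integrals by $O(\omega\eta)$. The conclusion thus holds with the bound $C(\omega^{-\alpha-1}+\omega\eta)$. Take $\omega=\eta^{-1/(\alpha+2)}$ and apply (8). ∎

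## D Proof of Theorem 3

*The estimator.* Fix $0<b<1/(d+5)$. Put $\ell=1/\lceil n^b\rceil$ and $\omega=(b\log n)^{1/2}/M$. Divide $[-1/\ell,1/\ell]\times[0,1]^d$ into $2\ell^{-d-2}$ cubes of side $\ell$. A *cell* is a cube together with an arm.

In each nonempty cell, compute the empirical characteristic function of $Y$. Choose a triple satisfying (C2) whose characteristic function minimizes the uniform distance to it on $[-\omega,\omega]$, up to an error $\ell$. Restricting to a countable dense set makes this choice measurable. Use the values $F_s,G_s$ of this triple throughout the cell, and use zero outside the nonempty cells.

Estimate $\lambda_t$ by the treatment frequency in each covariate cube, truncated below at $1/M$. Insert these estimates in the sample version of (8), with the denominator $\pi_s$ also truncated below at $1/M$. The resulting $\hat\psi$ is bounded.

*Upper bound.* Call a cell heavy if its probability is at least $\ell^{d+3}$. By (C1), an observation falls outside the heavy cells with probability $O(\ell)$.

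Given that a cell has $N$ observations, let $Z(\xi)$ be its centered empirical characteristic function. Since $Z(0)=0$ and $Y$ has a bounded conditional second moment,
$$\mathbb E\sup_{|\xi|\le\omega}|Z(\xi)|\le\int_{-\omega}^\omega\mathbb E|Z'(\xi)|\,d\xi\le C\omega N^{-1/2}.$$
Changing one observation changes this supremum by at most $2/N$.

We apply the Chernoff, bounded difference and Hoeffding inequalities. For large $n$, outside an event of probability at most $C\ell^{-d-2}\exp(-n\ell^{d+5}/C)$, all of the following hold:

1. Every heavy cell has at least $n\ell^{d+3}/2$ observations and satisfies $\sup|Z|\le\ell$.
2. On every heavy cell, $|\hat\lambda_t-\lambda_t|\le C\ell$.
3. A fraction $O(\ell)$ of the sample lies outside the heavy cells.
4. The sample averages of the true, bounded integrands in (8) are within $\ell$ of their means.

Let $z$ lie in a heavy cell. By (C3) and item 1, the empirical characteristic function is within $C\omega\ell$ of $\varphi_t(\cdot\mid z)$ on $[-\omega,\omega]$. The true triple at $z$ is a competitor in the minimization, so the fitted characteristic function is also within $C\omega\ell$ of $\varphi_t(\cdot\mid z)$.

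Since $e^{-M^2\omega^2/2}=n^{-b/2}$, Lemma C.1 applies for large $n$. Together with items 2–4, it gives
$$\sup_{\mathcal F(\alpha,M)}\Pr(|\hat\psi-\psi|>C_1r_n)\le C\exp\{-n^{1-(d+5)b}/C\}. \tag{9}$$
Both $\hat\psi$ and $\psi$ are bounded, so the upper bound in (a) follows.

*Posterior contraction.* Choose $b$ with $(d+5)b<b_0$. Consider the test that rejects when $|\hat\psi-\psi(\theta_0)|>C_1r_n$. By (9), both of its error probabilities against $\mathcal A=\{|\psi(\theta)-\psi(\theta_0)|>2C_1r_n\}$ are at most $C\exp\{-n^{1-(d+5)b}/C\}$.

We use Lemma 8.1 of Ghosal et al. (2000). For $\mathcal B=\{\mathbb E_{\theta_0}L_\theta\le e^2,\ \mathbb E_{\theta_0}L_\theta^2\le e^2\}$ with $e>0$, it states that
$$\int\exp\Big(-\sum_{i=1}^nL_{\theta,i}\Big)\,d\Pi(\theta)\ge\Pi(\mathcal B)\exp(-2ne^2)$$
with probability at least $1-1/(ne^2)$. Taking $e^2=n^{-b_0}$, the posterior denominator is at least $\exp(-3n^{1-b_0})$ with probability tending to one.

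By Fubini's theorem, the expected posterior mass of $\mathcal A$, restricted to this event and to acceptance by the test, is at most
$$C\exp\{3n^{1-b_0}-n^{1-(d+5)b}/C\}\longrightarrow0 .$$
This proves (b).

*Lower bound: construction.* Let $X$ be independent of everything, and take $\lambda_t=1/2$, $\sigma_t=1$,
$$m_0(u,v)=v-u,\qquad m_1(u,v)=u-v+\tanh v .$$
Use the coordinates $x=(u+v)/2$ and $r=v-u$. Let $q_1(x)\propto(1+x^2)^{-2}$ and $q_2(r)\propto(1+r^2)^{-4}$ be probability densities.

Let $k$ be the even Schwartz function with $\hat k=\chi$, and let $h$ be a real Schwartz function with $\hat h$ supported in $[-1,1]$. Now put $\omega=(20\log n)^{1/2}$ and $\epsilon=\omega^{-\alpha-1}\asymp r_n$. Define
$$\mu_0=\tfrac12q_1(x)\,dx\,\{\delta_0(dr)+q_2(r)\,dr\},\qquad
\Gamma=h(x)\,dx\,\{\delta_0(dr)-\omega k(\omega r)\,dr\},$$
and $\mu_1=\mu_0+\epsilon\Gamma$. In the frequencies dual to $(u,v)$,
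$$\hat\Gamma(\xi_u,\xi_v)=\hat h(\xi_u+\xi_v)\Big\{1-\chi\Big(\frac{\xi_v-\xi_u}{2\omega}\Big)\Big\}.$$
This vanishes unless both $|\xi_u|$ and $|\xi_v|$ are at least $(\omega-1)/2$. In particular, $\Gamma$ has zero marginals. Also $|\epsilon\Gamma|\le C\omega^{-\alpha}\mu_0$, so $\mu_1$ is a probability law for large $n$.

*Membership in the class.* The common marginal densities are comparable to $q_1$, and their derivatives are $O(q_1)$. Given $P(t)=p$, we have $x=p\pm r/2$. Each derivative of $q_1$ or $h$ at that point, including the function itself, is bounded by a constant times $q_1(p)(1+r^2)^2$.

The contribution of $\epsilon\Gamma$ to the conditional density $g$ therefore has $j$th derivative $O(\omega^{j-\alpha})$, uniformly in $p$. By interpolation, it is bounded in $C^\alpha$. The same estimates bound the Hölder norm of the unperturbed part, the conditional second moments, and the derivative of $\rho_{t,p}$ in $p$ in total variation. They also bound $a_t(p)$ below. So both points lie in $\mathcal F(\alpha,M)$ for a fixed large $M$.

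*Indistinguishability.* A treated observation is in bijection with $(u+\varepsilon_1,v)$. The difference between its two laws has Fourier transform $\epsilon\hat\Gamma e^{-\xi_u^2/2}$. This function and its derivatives up to order two have $L^2$ norm $O(e^{-\omega^2/10})=O(n^{-2})$.

In the plane, the $L^1$ norm of a function is at most a constant times the Sobolev $H^2$ norm of its transform. So the two laws are within $O(n^{-2})$ in total variation. The control arm is symmetric. The laws of the full samples are thus within $O(1/n)$, and every estimator satisfies
$$\max_{j=0,1}\mathbb E_{\mu_j}|\hat\psi-\psi(\mu_j)|\ge\{\tfrac12-o(1)\}\,|\psi(\mu_1)-\psi(\mu_0)| .$$

*Separation.* Let $h_0\ge0$ be a nonzero Schwartz function with transform supported in $[-1,1]$. With $h=h_0$, the probability $\pi_0$ changes by $\epsilon\int h_0$, and each $\pi_\pm$ changes by $-\tfrac12\epsilon\int h_0$.

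Next take $h=h_0'$, the derivative of $h_0$. The three probabilities are then unchanged. Put $Q=\int h(x)\tanh x\,dx$, which is negative by integration by parts. Since $m_1-m_0=-2r+\tanh(x+r/2)$, the quantity $\pi_0\tau_0$ changes by $\epsilon Q$. Each $\pi_\pm\tau_\pm$ changes by $-\epsilon Q/2+O(\epsilon/\omega)$. So every estimand is separated by a constant multiple of $r_n$ under one of the two choices of $h$. ∎

## E Proofs for Section 4

*Proposition 4.1.* Let $\Sigma_t$ be the unknown covariance. The vector $(U_t,m_t(U))$ is bounded, so for every $e\in\mathbb R^2$,
$$e^\top\Sigma_te=\lim_{\lambda\to\infty}2\lambda^{-2}\log\mathbb E\exp\{\lambda\, e\cdot(P(t),Y(t))\}.$$
Thus $\Sigma_t$ is identified, and deconvolution identifies the law of $(U_t,m_t(U))$. Apply Theorem 1 with $m_t(U)$ as both marker and outcome, and with $\sigma_t=0$. Since $\mathbb E\{Y(t)\mid U\}=m_t(U)$, the effects obtained are those for $Y$. ∎

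*Proposition 4.2.* Here
$$c_1(v)=\theta_{10}+(\theta_{11}+\theta_{12})v+\theta_{13}v^2,\qquad R_1=B(v)(u-v),\qquad B(v)=\theta_{12}+\theta_{13}v .$$
At every parameter point, the conditional law of $R_1$ has its only atom at zero. The argument for (G) in Section A therefore identifies $c_1$ and the law of $(P(1),R_1)$. In particular, an equivalent point has $\theta'_{13}=\theta_{13}$.

If $\theta_{13}=0$, then $\mathbb ER_1=\theta_{12}\{\mathbb EP(0)-\mathbb EP(1)\}$ identifies $\theta_{12}$.

If $\theta_{13}\ne0$, an equivalent point satisfies
$$\mathbb E'|P(0)-P(1)|=\iint\frac{|B(v)|}{|\theta'_{12}+\theta_{13}v|}\,|u-v|\,f(u,v)\,du\,dv .$$
Suppose that $\theta_{12}'\ne\theta_{12}$. The denominator then has a simple zero at which $B\ne0$. Since $f$ is continuous and positive, the integral diverges. This contradicts integrability, so $\theta_{12}$ is again identified.

In both cases $B$ is identified and nonzero almost everywhere. The relation $P(0)=P(1)+R_1/B\{P(1)\}$ then identifies $\mu$. The remaining coefficients follow from $c_1$ and from the regression of $Y$ on $P$ among controls. ∎
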